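\documentclass[oneside]{scrartcl}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}\def\De{\Delta}
\def\ze{\zeta}\def\la{\lambda}\def\La{\Lambda}\def\rh{\rho}\def\si{\sigma}
\def\om{\omega}\def\Om{\Omega}\def\Ga{\Gamma}\def\hf{\mathfrak{h}}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\Fell{\mathcal{F}_{\mathrm{ell}}}
\def\Rc{\check R}\def\Rt{\tilde R}\def\RR{\mathcal{R}}\def\W{\mathcal{W}}
\def\x{\mathbf{x}}\def\s{\mathbf{s}}\def\dd{\mathbf{d}}
\def\am{\mathsf{a}}\def\ps{\mathsf{p}}
\def\ev{\mathrm{ev}}\def\coev{\mathrm{coev}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}\;}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sgn}{sgn}

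\title{The elliptic $GL(n)$ dynamical quantum group: torsion parameters and
new central elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartwig constructed the $\hf$-Hopf algebroid $\Fell(GL(n))$ for generic real
parameters $p,q$. We prove his theorem for all complex parameters with
$q^4\notin p^\Z$, and show that the antipode is bijective. The condition is
sharp: when it fails, the left and right $3\times3$ determinants are different.
We then show that for non-torsion $q$ the center of $\Fell(GL(n))$ is not
generated by the determinants. Every orbit of spectral parameters contributes
infinitely many algebraically independent central elements. They record the
Taylor coefficients of a formal change of the spectral coordinate.
\end{abstract}
\tableofcontents

\section{Introduction}

Felder's elliptic quantum group \cite{Fe} is built from the elliptic solution of
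type $A_{n-1}$ of the quantum dynamical Yang-Baxter equation. It first appeared
as a tensor category, and the centrality of its determinant was established in
the operator algebras attached to objects of that category \cite{FV,TV,ZSY}.
The $\hf$-Hopf algebroids of Etingof and Varchenko \cite{EV} allow one to work
with an abstract algebra instead. This was done for $n=2$ by Koelink, van Norden
and Rosengren \cite{KNR}, and for all $n$ by Hartwig \cite{H}.

Hartwig's $\hf$-bialgebroid $\Fell(M(n))$ has a matrix of generators $e_{ij}(z)$
for each $z\in\C^\times$, subject to the RLL relations and their residues. He
proves that the left and right elliptic minors agree, that the determinants
$\det(z)$ are central, and that the localization $\Fell(GL(n))$ at these
elements is an $\hf$-Hopf algebroid. His standing assumption is that the
parameters $p,q$ lie in $(0,1)$ and are multiplicatively independent.

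Later constructions concern other algebras. Konno \cite{Ko} works over formal
power series in $p$. Buciumas \cite{Bu} studies a trigonometric, non-dynamical
analog. Ani\'c and Felder \cite{AF} treat the restricted models, where the
dynamical variable ranges over a finite set and crossing relations are imposed.
We know of no result on Hartwig's algebra for special parameters, or on its
center. Related algebras suggest that the determinant should generate the
center. This is a theorem for the Yangian \cite{MNO}, and it is stated in
\cite{FIR} for the vertex type elliptic algebra with generic parameters; see
also \cite{HLZ}.

In this paper we first remove the genericity assumption. We prove all three of
Hartwig's results for complex $p,q$ with $0<|p|<1$ and $q^4\notin p^\Z$
(Theorems \ref{thm:minors} and \ref{thm:hopf}). This includes all roots of unity
$q$ with $q^4\ne1$. The difficulty lies in small orders: the argument in \cite{H}
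divides by $\theta(q^{2k})$ for $k<n$, and its last step for centrality needs
$\theta(q^{2(n+1)})\neq0$. Our condition cannot be dropped, since for
$q^4\in p^\Z$ the left and right $3\times 3$ determinants are different.

We then show that the expected description of the center is false for every
$n\ge2$ and every non-torsion $q$. For each orbit of $p^\Z q^{2\Z}$ in $\C^\times$
we construct an infinite sequence of central elements of $\Fell(GL(n))$. Together
they are algebraically independent over the determinants and the dynamical
scalars (Theorem \ref{thm:center}). The reason is that the defining relations see
the R-matrix only at individual points. They do not notice if the spectral
coordinate on one side of the RLL relation is changed by a formal series
$\phi(s)=s+a_2s^2+\cdots$. The new central elements measure the coefficients
$a_m$. We do not determine the whole center.

Several of our tools are borrowed. The fusion of exterior powers follows
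\cite{FV}. The functions $\W_y$ in Section \ref{sec:derivatives} are the simplest
weight functions of \cite{FTV}. Differentiating a degenerate intertwiner is the
idea behind the Jantzen filtration. The divided difference operators in Section
\ref{sec:reparam} are of the kind used in \cite{GKV,KKK}.

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and
restates the defining relations in terms of corepresentations. Section
\ref{sec:minors} compares left and right minors, and Section \ref{sec:hopf}
treats the determinant and the antipode. The new central elements are constructed
in Section \ref{sec:center}. Open questions are collected in Section
\ref{sec:remarks}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $n\ge2$, $0<|p|<1$ and $q^u=e^{\pi i\ga u}$, with $\ga\in\C$. We always assume
$q^2\notin p^\Z$; otherwise the R-matrix is diagonal or undefined. Put
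\[
\theta(z)=\prod_{j\ge0}(1-zp^j)(1-p^{j+1}/z),\qquad [u]=q^u\theta(q^{-2u}).
\]
Choose $\eta$ with $q^{2\eta}=p$. The function $[u]$ is odd and entire, has simple
zeros on the lattice $\Ga=\Z\ga^{-1}+\Z\eta$ and no others, and satisfies
\begin{equation}\label{eq:period}
[u+\ga^{-1}]=-[u],\qquad [u+\eta]=-q^{-2u-\eta}[u].
\end{equation}
Thus $[1]\neq0$, and $q^4\notin p^\Z$ means $[2]\ne0$. We call $q$
\emph{non-torsion} if $[k]\neq0$ for all integers $k\ge1$.

Let $\hf$ be the Cartan subalgebra of $\mathfrak{sl}(n)$ and $K$ the field of
meromorphic functions of $\ze\in\hf^*$. We use coordinates $\ze_a$ with
$\sum\ze_a=0$ and write $\ze_{ab}=\ze_a-\ze_b$. The weight $\om(c)$ has coordinates
$\de_{ac}-1/n$.

\subsection{The elliptic R-matrix}
An \emph{$\hf$-space} is an $\hf^*$-graded vector space over $K$. Ours are
finite-dimensional, and \emph{maps} between them are $K$-linear and preserve
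weights. Tensor products obey the rule
\begin{equation}\label{eq:shift}
y\otimes fy'=f(\ze-\nu)\,y\otimes y'\qquad\text{for $y$ of weight $\nu$ and $f\in K$.}
\end{equation}
Let $V$ have basis $v_1,\dots,v_n$, with $v_a$ of weight $\om(a)$. Define a map
$\Rc(u)$ on $V\otimes V$ by $\Rc(u)(v_a\otimes v_a)=v_a\otimes v_a$ and, for $a\ne c$,
\begin{gather*}
\Rc(u)(v_c\otimes v_a)=\al(\ze_{ac},u)\,v_a\otimes v_c+\be(\ze_{ac},u)\,v_c\otimes v_a,\\
\al(\la,u)=\frac{[u][\la+1]}{[u+1][\la]},\qquad
\be(\la,u)=\frac{[1][\la-u]}{[u+1][\la]}.
\end{gather*}
These are the coefficients of \cite[\S2.2]{H} at $z=q^{2u}$. The map
$\Rt(u)=[u+1]\Rc(u)$ is entire in $u$, and $\Rc(0)=1$. A subscript $j$ indicates
action in the factors $j,j+1$ of $V^{\otimes r}$. By \eqref{eq:shift}, the
dynamical Yang-Baxter equation and unitarity \cite{Fe}, which hold for all our
parameters, read
\begin{gather}
\Rt_1(u)\Rt_2(u+v)\Rt_1(v)=\Rt_2(v)\Rt_1(u+v)\Rt_2(u),\label{eq:braid}\\
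\Rt(-u)\Rt(u)=[1+u][1-u].\label{eq:unit}
\end{gather}
Let $Gv_a=q^{2\ze_a}v_a$. Then $G\otimes G$ commutes with $\Rc(u)$, and
\eqref{eq:period} gives
\begin{equation}\label{eq:quasi}
\Rc(u+\ga^{-1})=\Rc(u),\qquad
\Rc(u+\eta)=q^{2-2/n}(G^{-1}\otimes1)\Rc(u)(1\otimes G).
\end{equation}

\subsection{The algebra $\Fell(M(n))$}\label{sec:algebra}
The algebra $A=\Fell(M(n))$ is generated by elements $e_{ij}(z)$ of bidegree
$(\om(i),\om(j))$ and by $B=K\otimes_\C K$. The ring $B$ is a domain, and its pure
tensors are written $f(\la)g(\rh)$. An element $a$ of bidegree $(\nu,\nu')$ satisfies
$f(\la)g(\rh)\,a=a\,f(\la+\nu)g(\rh+\nu')$. We write $L_{ij}(x)=e_{ij}(q^{2x})$.

Consider $\hf$-spaces with homogeneous bases $(m_i)$, $(m_i')$ and matrices $t,t'$
over $A$, where $t_{ij}$ has bidegree given by the weights of $m_i,m_j$, and
likewise for $t'$. A map $Nm_i=\sum_jN_{ij}m_j'$ is a \emph{morphism} if
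\begin{equation}\label{eq:mor}
\sum_jN_{ij}(\la)\,t'_{jk}=\sum_jN_{jk}(\rh)\,t_{ij}\qquad\text{for all $i,k$.}
\end{equation}
For corepresentations $m_i\mapsto\sum_j t_{ij}\otimes m_j$ this is the usual notion.
The tensor product of the two spaces has matrix $(t_{ij}t'_{kl})$. Morphisms are
closed under composition, tensor product and inversion. Let $V_x$ be $V$ with the
matrix $L(x)$, and put $V_\x=V_{x_1}\otimes\dots\otimes V_{x_r}$ for a \emph{word}
$\x=(x_1,\dots,x_r)$. The RLL relations of \cite[\S\S3.2, 4]{H}, including the
residual ones, say that for all $x,y\in\C$:
\begin{enumerate}
\item[(R1)] $\Rt(y-x):V_x\otimes V_y\to V_y\otimes V_x$ is a morphism;
\item[(R2)] $L_{ij}(x)$ commutes with $L_{ij}(y)$.
\end{enumerate}
If $[2]\ne0$, then (R2) follows from (R1), because $[1+y-x]$ and $[1+x-y]$ cannot
both vanish. In that case the FRST construction \cite[\S3.2]{H} makes $A$ an
$\hf$-bialgebroid with corepresentations $V_x$.

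\subsection{Linear functionals}
We shall prove that elements of $A$ are nonzero by means of functionals. Let
$\Sigma$ be a set of representatives of $\C/\Ga$. Let $A_\Sigma$ be defined like $A$,
but using only spectral parameters in $\Sigma$.

\begin{lem}\label{lem:sigma}
There is a homomorphism $A\to A_\Sigma$ which fixes $B$ and sends $L_{ij}(x+k\eta)$
to $q^{2k(\la_i-\rh_j)}L_{ij}(x)$ for $x\in\Sigma$, $k\in\Z$.
\end{lem}
\begin{proof}
The formula says that $G^k:V_{x+k\eta}\to V_x$ becomes a morphism. By
\eqref{eq:quasi}, $\Rt(u+l\eta-k\eta)$ is a nonzero multiple of
$(G^{-l}\otimes G^{-k})\Rt(u)(G^k\otimes G^l)$, so (R1) is respected. So is (R2),
since $q^{2(\la_i-\rh_j)}$ commutes with $L_{ij}(x)$.
\end{proof}

Superscripts $\la$ and $\rh$ denote extension of scalars along the two embeddings
$K\to B$. Let $\x^{(j)}$ be $\x$ with $x_j,x_{j+1}$ interchanged. Suppose that for
every word $\x$ in $\Sigma$ we are given a $B$-linear map
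$\Psi_\x:(V^{\otimes r})^\la\to(V^{\otimes r})^\rh$, and that
\begin{equation}\label{eq:compat}
\Psi_{\x^{(j)}}\,\Rt_j^\la(x_{j+1}-x_j)=\Rt_j^\rh(x_{j+1}-x_j)\,\Psi_\x .
\end{equation}
Before (R1) and (R2) are imposed, the entries of the matrices of the $V_\x$ form a
basis of the algebra as a left $B$-module. Let $\psi$ be the $B$-linear functional
sending them to the corresponding entries of $\Psi_\x$. The ideal generated by (R1)
is spanned by the equations \eqref{eq:mor} for the maps $\Rt_j$, so $\psi$ vanishes
on it by \eqref{eq:compat}. If $\psi$ also kills the ideal generated by (R2), it
defines a functional on $A_\Sigma$, and hence on $A$. The same applies with values in
$K$, on putting $\la=\rh=\ze$.

\section{Elliptic quantum minors}\label{sec:minors}

\subsection{Fusion}
For a sequence $I=(i_1,\dots,i_k)$ of distinct indices put
\[
\Om_I=\sum_{g\in S_k}\sgn(g)\,v_{i_{g(1)}}\otimes\dots\otimes v_{i_{g(k)}},\qquad
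F^I=\prod_{r<s}[\ze_{i_ri_s}],\qquad F_I=\prod_{r<s}[\ze_{i_ri_s}+1].
\]
The vector $d_I=\Om_I/F^I$ depends only on the underlying set. Let $\La^k$ be the
span of the $d_I$. We have $\Rt(-1)(v_a\otimes v_a)=0$ and
\begin{equation}\label{eq:anti}
\Rt(-1)(v_c\otimes v_a)=-[1][\ze_{ac}+1]\,d_{(a,c)}\qquad(a\ne c).
\end{equation}
Hence $\La^k=\bigcap_j\im\Rt_j(-1)$. If $[2]\neq0$, this is a subcorepresentation
$\La^k_x$ of $V_{(x,x+1,\dots,x+k-1)}$. By \eqref{eq:braid},
\[
\tilde P_k(u)=\Rt_1(u)\Rt_2(u-1)\cdots\Rt_k(u-k+1)
\]
maps $\La^k\otimes V$ into $V\otimes\La^k$. On this subspace define
$P_k(u)=\tilde P_k(u)/\prod_{j=1}^{k-1}[u-j]$.

\begin{lem}\label{lem:formula}
The map $P_k(u)$ is entire in $u$. If $a\in I$, then
\begin{equation}\label{eq:Pin}
P_k(u)(\Om_I\otimes v_a)=[u+1]\prod_{b\in I,\,b\ne a}
\frac{[\ze_{ab}]}{[\ze_{ab}-1]}\;v_a\otimes\Om_I.
\end{equation}
If $a\notin I$, and $I_c$ denotes $I$ with $c$ replaced by $a$, then
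\begin{equation}\label{eq:Pout}
P_k(u)(\Om_I\otimes v_a)=\prod_{b\in I}\frac{[\ze_{ab}+1]}{[\ze_{ab}]}
\Big([u]\,v_a\otimes\Om_I+
\sum_{c\in I}\frac{[1][\ze_{ac}-u]}{[\ze_{ac}+1]}\,v_c\otimes\Om_{I_c}\Big).
\end{equation}
\end{lem}
\begin{proof}
The image lies in $V\otimes\La^k$ and has the same multiset of indices, so only the
displayed vectors can occur. Order $I$ as $(c,b_2,\dots,b_k)$, with $c=a$ in the
first case. It suffices to find the coefficients of the monomials
$v_a\otimes v_c\otimes v_{b_2}\otimes\cdots$ and
$v_c\otimes v_a\otimes v_{b_2}\otimes\cdots$. Tracing them back through the product,
we see that they arise only from
$v_c\otimes v_{b_2}\otimes\dots\otimes v_{b_k}\otimes v_a$, with $v_a$ passing each
$v_{b_j}$ by an $\al$-term. That step contributes
$[u-j+1][\ze_{ab_j}+1]/[\ze_{ab_j}]$, with $\ze_{ab_j}$ lowered by $1$ if $c=a$. The
remaining factor is an entry of $\Rt_1(u)$.
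\end{proof}

When $[u-j]=0$, it is not clear that $P_k(u)$ is a morphism, because the generators
do not depend continuously on $x$. This is where we need $[2]\neq0$.

\begin{lem}\label{lem:fusion}
If $[2]\ne0$, then $P_k(u):\La^k_x\otimes V_{x+u}\to V_{x+u}\otimes\La^k_x$ is a
morphism for all $k$, $x$ and $u$.
\end{lem}
\begin{proof}
The case $k=1$ is (R1). For $k=2$ we may assume $[u-1]=0$. By \eqref{eq:braid},
$Q(u)=\Rt_2(1-u)\Rt_1(-u)$ is a morphism
$V_{x+u}\otimes\La^2_x\to\La_x^2\otimes V_{x+u}$. By \eqref{eq:unit} and continuity,
\[
Q(u)P_2(u)=-[u+1][u][2-u].
\]
This scalar is nonzero for $u\in1+\Ga$. So $P_2(u)$ is a multiple of the inverse of
a morphism.

In general, fix $u_0$ and let $J=\{1\le j<k:[u_0-j]=0\}$. Since $[1]\ne0$, the pairs
$\{j,j+1\}$, $j\in J$, are disjoint. The space $\La^k_x$ lies in the tensor product
with a factor $\La^2$ in each of these pairs of positions and $V$ elsewhere. There
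we can replace each product $\Rt_j(u-j+1)\Rt_{j+1}(u-j)$, $j\in J$, by
$[u-j]P_2(u-j+1)$. Cancel the factors $[u-j]$, $j\in J$, and let $u\to u_0$. This
writes $P_k(u_0)$ as a multiple of a product of morphisms $P_2$ and $\Rt$.
\end{proof}

\subsection{Left and right minors}
For increasing sequences $I,J$ of length $k$, the minors of \cite[\S6.1]{H} are
\begin{align*}
\overrightarrow{\xi}_I^J(x)&=\sum_{I'}\frac{F^J(\rh)}{F^{I'}(\la)}\,
L_{i'_1j_1}(x)\cdots L_{i'_kj_k}(x+k-1),\\
\overleftarrow{\xi}_I^J(x)&=\sum_{J'}\frac{F_{J'}(\rh)}{F_{I}(\la)}\,
L_{i_kj'_k}(x+k-1)\cdots L_{i_1j'_1}(x),
\end{align*}
where $I'$ and $J'$ run over the orderings of $I$ and $J$.

\begin{thm}\label{thm:minors}
a) If $q^4\notin p^\Z$, then $\overleftarrow{\xi}_I^J(x)=\overrightarrow{\xi}_I^J(x)$
for all $I,J,x$. We denote this element by $\xi_I^J(x)$.

b) If $q^4\in p^\Z$, $n\ge3$ and $I=(1,2,3)$, then
$\overleftarrow{\xi}_I^I(x)\ne\overrightarrow{\xi}_I^I(x)$ for all $x$.
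\end{thm}
\begin{proof}
a) The matrix of $\La_x^k$ in the basis $d_I$ is $(\overrightarrow{\xi}_I^J(x))$.
At $u=-1$, the right side of \eqref{eq:Pin} vanishes and that of \eqref{eq:Pout} is
$-[1]\prod_{b\in I}([\ze_{ab}+1]/[\ze_{ab}])\,\Om_{(a,I)}$. Put $\pi_1=1$ and
$\pi_{k+1}=-[1]^{-1}P_k(-1)(\pi_k\otimes1)$. By Lemma \ref{lem:fusion} we obtain
surjective morphisms
\begin{equation}\label{eq:pi}
\pi_k:V_{(x+k-1,\dots,x)}\to\La^k_x,\qquad
\pi_k(v_{j_k}\otimes\dots\otimes v_{j_1})=F_{(j_1,\dots,j_k)}\,d_{(j_1,\dots,j_k)},
\end{equation}
which kill the monomials with a repeated index. Equation \eqref{eq:mor} for $\pi_k$
is the claim.

b) Choose $\Sigma$ containing $x$ and $x+1$, and write $q^4=p^k$. In $A_\Sigma$, the
map $G^k$ identifies $V_{x+2}$ with $V_x$. Let $G_i$ be $G^k$ acting in the $i$th
factor. Let $E\subset V^{\otimes3}$ be spanned by the six monomials whose indices
are a permutation of $1,2,3$, and put
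\[
E_1=E\cap\ker\Rt_1(1),\qquad E_2=E\cap\ker\Rt_2(-1).
\]
By \eqref{eq:anti}, the linear form
$\varpi(v_{j_3}\otimes v_{j_2}\otimes v_{j_1})=F_{(j_1,j_2,j_3)}$ on $E$ vanishes on
the kernels of $\Rt_1(-1)$ and $\Rt_2(-1)$. By \eqref{eq:quasi}, $G_1$ carries these
kernels to $E_1$ and $E_2$. So $\varpi G_1^{-1}$ vanishes on $E_1+E_2$.

For the word $(x,x+1,x)$, let $\Psi$ be a projection of $E$ onto a line along
$\ker(\varpi G_1^{-1})$. It kills $E_1$ and $E_2$. For the words $(x+1,x,x)$ and
$(x,x,x+1)$ we can therefore define maps $\Psi'$ and $\Psi''$ on $E$ by
\[
\Psi'\Rt_1(1)=\Rt_1(1)\Psi,\qquad \Psi''\Rt_2(-1)=\Rt_2(-1)\Psi,
\]
letting them vanish on complements of $\Rt_1(1)E$ and $\Rt_2(-1)E$. Extend by zero to
all other monomials and words. Since $\Rt(\pm1)\Rt(\mp1)=0$, we also have
\[
\Psi\Rt_1(-1)=0=\Rt_1(-1)\Psi',\qquad \Psi\Rt_2(1)=0=\Rt_2(1)\Psi''.
\]
As $\Rt(0)$ is a scalar, this proves \eqref{eq:compat}. The ideal generated by (R2)
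involves only repeated indices, so we get a functional $\psi:A\to K$.

Now $G_3\Om_I$ lies in $E\cap\im\Rt_1(-1)\subset E_1$. Hence
$\psi(\overrightarrow{\xi}_I^I(x))=0$. On the other hand
\[
\psi(\overleftarrow{\xi}_I^I(x))
=F_I^{-1}\,\varpi G_1^{-1}\Psi G_1(v_3\otimes v_2\otimes v_1)=1.\qedhere
\]
\end{proof}

\section{The determinant and the antipode}\label{sec:hopf}

Assume from now on that $[2]\ne0$. Put $F=F^{(1,\dots,n)}$ and $\dd=d_{(1,\dots,n)}$.
Let $D(x)=\det(q^{2x})$ be the $n\times n$ minor, that is, the matrix element of
$\La^n_x=K\dd$. Write $\hat\imath$ for $(1,\dots,n)$ with $i$ removed, and put
$c_i=\prod_{b\ne i}[\ze_{bi}]^{-1}$.

\begin{thm}\label{thm:hopf}
Let $0<|p|<1$ and $q^4\notin p^\Z$.

a) Each $D(x)$ is grouplike and central in $A$.

b) The localization $H=\Fell(GL(n))$ of $A$ at all the $D(x)$ is an $\hf$-Hopf
algebroid. Its antipode interchanges $f(\la)$ and $f(\rh)$, and
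\begin{equation}\label{eq:S}
S(L_{ij}(x))=\frac{c_j(\la)}{c_i(\rh)}\,D(x-n+1)^{-1}\,
\xi_{\hat\jmath}^{\hat\imath}(x-n+1).
\end{equation}

c) The antipode is bijective, and
\begin{equation}\label{eq:S2}
S^2(L_{ij}(x))=\frac{D(x-n+1)}{D(x-n)}\cdot
\frac{F(\rh)}{F(\la)}\,L_{ij}(x-n)\,\frac{F(\la)}{F(\rh)}.
\end{equation}
\end{thm}
\begin{proof}
a) The element $D(x)$ is grouplike because $\La^n_x$ is one-dimensional. It has
bidegree $(0,0)$, so it commutes with $B$. The product in \eqref{eq:Pin} for $k=n$
is $F(\ze)/F(\ze-\om(a))$. Hence
\[
P_n(u)(\dd\otimes v_a)=[u+1]\,v_a\otimes\dd .
\]
Substitute $P_n(u)=[u-1]^{-1}\Rt_1(u)(1\otimes P_{n-1}(u-1))$, apply $\Rt_1(-u)$ and
use \eqref{eq:unit}. After cancelling $[u+1]$ we get
\begin{equation}\label{eq:middle}
-(1\otimes P_{n-1}(u-1))(\dd\otimes v_a)=\Rt_1(-u)(v_a\otimes\dd).
\end{equation}
Both sides are entire, so this holds for all $u$. The two maps in \eqref{eq:middle}
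are morphisms from $\La^n_x\otimes V_{x+u}$ and from $V_{x+u}\otimes\La^n_x$ into
$V_x\otimes V_{x+u}\otimes\La^{n-1}_{x+1}$. The second is injective for every $u$,
since the weights $\om(a)$ are distinct and $\Rt(-u)(v_a\otimes v_c)\ne0$ for
$c\ne a$. It follows that the flip $\dd\otimes v_a\mapsto v_a\otimes\dd$ is a
morphism. This says that $D(x)$ commutes with every $L_{ab}(x+u)$.

b) By a), the $\hf$-bialgebroid structure extends to $H$. We construct $S$ in three
steps.

\step{1} The matrix $L(x)$ is invertible over $H$. We have
\[
\dd=\sum_kc_k\,d_{\hat k}\otimes v_k=(-1)^{n-1}\sum_kc_k\,v_k\otimes d_{\hat k}.
\]
By \eqref{eq:pi}, $\pi_n$ factors through $1\otimes\pi_{n-1}$. The induced morphism is
$v_i\otimes d_{\hat\jmath}\mapsto\de_{ij}c_i'\dd$, where
$c_i'=\prod_{b\ne i}[\ze_{bi}+1]$. For the two inclusions of $\La^n_x$ and this
surjection, \eqref{eq:mor} gives
\begin{align}
\sum_kc_k(\la)\,\xi_{\hat k}^{\hat\imath}(x)L_{kj}(x+n-1)
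 &=\de_{ij}c_i(\rh)D(x),\label{eq:lap1}\\
\sum_kc_k(\la)\,L_{kj}(x)\xi_{\hat k}^{\hat\imath}(x+1)
 &=\de_{ij}c_i(\rh)D(x),\label{eq:lap2}\\
\sum_kc'_k(\rh)\,L_{ik}(x+n-1)\xi_{\hat\jmath}^{\hat k}(x)
 &=\de_{ij}c'_i(\la)D(x).\label{eq:lap3}
\end{align}
By \eqref{eq:lap1}, formula \eqref{eq:S} defines a left inverse of $L(x)$. By
\eqref{eq:lap3} there is also a right inverse, so the two agree.

\step{2} The assignment $S$ extends to an anti-homomorphism $A\to H$. It respects
the commutation rules with $B$, since $S(L_{ij}(x))$ has bidegree
$(-\om(j),-\om(i))$. It sends the matrix $t$ of any word to $t^{-1}$. Equation
\eqref{eq:mor} can be written $N(\la)t'=tN^+(\rh)$, where
$N^+_{jk}(\ze)=N_{jk}(\ze+\nu_j)$ and $\nu_j$ is the weight of $m_j$. Applying $S$ to
it gives the equation $N^+(\rh)t'^{-1}=t^{-1}N(\la)$, which is equivalent. So (R1)
is respected.

\step{3} The antipode axioms \cite[\S7.4]{H} for an element $f(\la)g(\rh)t_{ij}$
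reduce to $tS(t)=S(t)t=1$. Such elements span $A$. In particular
$S(D(x))=D(x)^{-1}$, so $S$ extends to $H$ and satisfies the axioms there.

\smallskip
c) The antipode inverts the matrix of $\La^{n-1}_{x+1}$. So \eqref{eq:lap2} gives
\[
S(\xi_{\hat\jmath}^{\hat\imath}(x+1))=\frac{c_i(\la)}{c_j(\rh)}D(x)^{-1}L_{ij}(x).
\]
Together with \eqref{eq:S} and
$c_i(\ze)/c_i(\ze-\om(i))=F(\ze-\om(i))/F(\ze)$, this proves \eqref{eq:S2}. The
relations are homogeneous in the spectral parameters and invariant under
translation. Hence
\[
L(x)\mapsto\frac{D(x-n+1)}{D(x-n)}L(x-n)\quad\text{and}\quad
L(x)\mapsto\frac{D(x)}{D(x+1)}L(x+n)
\]
define endomorphisms of $H$. They fix $B$ and every $D(x)$, and are inverse to each
other. By \eqref{eq:S2}, $S^2$ is the first of them followed by an inner
automorphism.
\end{proof}

The antipode is anti-comultiplicative and counital \cite[Proposition 2.2]{KR}. So a
corepresentation $Y$ of $H$ with basis $m_i$ and matrix $t$ has a dual $Y^\vee$, with
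basis $m^i$ of the opposite weights and matrix $(S(t_{ji}))_{ij}$. The maps
\[
\coev:K\to Y^\vee\otimes Y,\ 1\mapsto\sum_k m^k\otimes m_k,\qquad
\ev:Y\otimes Y^\vee\to K,\ m_i\otimes m^j\mapsto\de_{ij}
\]
are morphisms.

\section{The center}\label{sec:center}

In this section $q$ is non-torsion. Let $H^0$ be the commutative subalgebra of $H$
generated by $B$ and all $D(x)^{\pm1}$. An \emph{orbit} is a class in $\C/(\Ga+\Z)$.

\begin{thm}\label{thm:center}
Let $n\ge2$ and let $q$ be non-torsion. There are central elements
$\Phi_{o,m}\in\Fell(GL(n))$, indexed by the orbits $o$ and the integers $m\ge2$,
which are algebraically independent over $H^0$. In particular the center of
$\Fell(GL(n))$ is not contained in $H^0$.
\end{thm}

The proof occupies the rest of the section. We study maps which commute with
R-matrices without being morphisms, construct such maps, and finally evaluate the
resulting central elements.

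\subsection{Intertwiners}
For a word $\x$ of length $r$ put
\[
\si(w)=\Rc_1(w-x_1)\cdots\Rc_r(w-x_r):V_\x\otimes V_w\to V_w\otimes V_\x .
\]
We call $w$ \emph{generic} if it avoids the cosets $x_i+\Ga$ and $x_i\pm1+\Ga$ for
the finitely many words under discussion. Then $\si(w)$ is an isomorphism, and its
inverse is again a product of R-matrices.

Let $X,X'$ be subquotients of two words of the same length, on which $\si(w)$
induces isomorphisms $\si_X(w)$, $\si_{X'}(w)$. A map $N:X\to X'$ is an
\emph{intertwiner} if
\[
(1\otimes N)\si_X(w)=\si_{X'}(w)(N\otimes1)\qquad\text{for generic $w$.}
\]
We identify a map $N$ with the weight zero vector $(1\otimes N)\coev(1)$ of
$X^\vee\otimes X'$. The morphism $e=\ev\otimes1:X\otimes X^\vee\otimes X'\to X'$ then
sends $y\otimes N$ to $Ny$.

\begin{prop}\label{prop:slide}
Let $M\subset X^\vee\otimes X'$ be the subcorepresentation generated by a set
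$\mathcal N$ of intertwiners. Then $M$ has weight zero. There are additive maps
$\chi_a:M\to M$, fixing $\mathcal N$ pointwise, such that
\[
\tau:V_w\otimes M\to M\otimes V_w,\qquad v_a\otimes N\mapsto\chi_a(N)\otimes v_a,
\]
is a morphism for every $w\in\C$. For generic $w$ and all $N\in M$, $y\in X$,
\begin{equation}\label{eq:chi}
\si_{X'}(w)(\chi_a(N)y\otimes v_a)=(1\otimes N)\si_X(w)(y\otimes v_a).
\end{equation}
\end{prop}
\begin{proof}
\step{1} For any corepresentation $Y$, the set $Y\otimes\mathcal N$ generates
$Y\otimes M$. Indeed, if a morphism $g:Y\otimes M\to Y'$ kills this set, then
$(1\otimes g)(\coev\otimes1):M\to Y^\vee\otimes Y'$ kills $\mathcal N$. So it is
zero, and composing with $\ev$ shows that $g=0$.

Call a morphism $\tau:Y\otimes M\to M\otimes Y$ a \emph{slide} for $Y$ if
$\tau(y\otimes N)=N\otimes y$ for all $y\in Y$ and $N\in\mathcal N$. By what we just
proved, $Y$ has at most one slide. Given a slide, the morphism
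\[
(1\otimes1\otimes\ev)(1\otimes\tau\otimes1)(\coev\otimes1\otimes1):
M\otimes Y^\vee\to Y^\vee\otimes M
\]
sends $N\otimes y'$ to $y'\otimes N$ for $N\in\mathcal N$. It is therefore
surjective, hence bijective, and its inverse is a slide for $Y^\vee$.

Apply this twice to $Y=V_w$. By \eqref{eq:S2}, the matrix of $V_w^{\vee\vee}$ differs
from $L(w-n)$ by a central factor and by a rescaling of the basis that does not
depend on $w$. So a slide $\tau$ for $V_w$ yields a bijective slide $\Theta(\tau)$
for $V_{w-n}$. The operation $\Theta$ does not depend on $w$. It consists of
rearranging matrix entries, shifting $\ze$, multiplying by elements of $K$, and
inverting two matrices.

\step{2} Define
$\tau(w):V\otimes(X^\vee\otimes X')\to(X^\vee\otimes X')\otimes V$ by
\[
\tau(w)=(1\otimes\si_{X'}(w)^{-1})(1\otimes1\otimes e)
(1\otimes\si_X(w)\otimes1)(\coev\otimes1\otimes1).
\]
For generic $w$ this is a morphism. If $N$ has weight zero, then
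\begin{equation}\label{eq:tauev}
(e\otimes1)\big(y\otimes\tau(w)(v\otimes N)\big)
=\si_{X'}(w)^{-1}(1\otimes N)\si_X(w)(y\otimes v).
\end{equation}
Thus $\tau(w)(v\otimes N)=N\otimes v$ for $N\in\mathcal N$. By Step 1, $\tau(w)$
restricts to a slide $V_w\otimes M\to M\otimes V_w$ for generic $w$. From now on
$\tau(w)$ denotes this restriction. Its matrix entries have the form
$h(\ze,w)/(f(\ze)g(w))$ with $f,g,h$ entire.

\step{3} Call $w_0$ \emph{good} if $\tau(w)$ has no pole along $w=w_0$ and
$\tau(w_0)$ is a slide for $V_{w_0}$. Generic points are good. By uniqueness of
slides, $\tau(w-n)=\Theta(\tau(w))$ when $w$ and $w-n$ are generic, and hence as
meromorphic functions. If $w_0$ is good, the two matrices inverted by $\Theta$ are
regular and invertible at $w_0$. So $w_0-n$ is good, and $\tau(w_0-n)$ is bijective.
Since $q$ is non-torsion, $w+kn$ is generic for any given $w$ and all large $k$.
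Therefore every $w$ is good and every $\tau(w)$ is bijective. In particular the
entries of $\tau(w)$ are entire in $w$.

\step{4} By \eqref{eq:quasi}, $\tau(w)$ has period $\ga^{-1}$ and
$\tau(w+\eta)=(1\otimes G^{-1})\tau(w)(G\otimes1)$. The scalar factors cancel because
the two words have the same length. Take a basis $m_j$ of $M$, with weights
$\nu^j$; these have integer coordinates. The coefficient of $m_j\otimes v_b$ in
$\tau(w)(v_a\otimes m_i)$ is multiplied by $q^{2(\ze_{ab}+\nu^j_b)}$ under
$w\mapsto w+\eta$. A nonzero Laurent series in $q^{2w}$ with a constant multiplier is
a monomial $q^{2kw}$, and the multiplier is $p^k$. Hence the coefficient vanishes
unless $a=b$ and $\nu^j_b=0$, and then it does not depend on $w$. Since $\tau(w)$ is
bijective, all $\nu^j$ are zero. This gives the maps $\chi_a$, and \eqref{eq:chi} is
\eqref{eq:tauev}.
\end{proof}

\subsection{Derivatives of a degenerate R-matrix}\label{sec:derivatives}
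Fix an orbit $o$, a point $x_o\in o$ and an integer $m\ge2$. In this subsection all
spectral parameters are measured from $x_o$. Let $\s=(s_1,\dots,s_m)$ be formal
variables. Let $\RR(\s)$ be the product of the $m^2$ factors $\Rc_j(1-s_i)$ which
takes the \emph{source word} $(s_1,\dots,s_m,1,\dots,1)$ to the \emph{target word}
$(1,\dots,1,s_1,\dots,s_m)$. It is a power series in $\s$, and $\RR(0)$ is a
morphism. Put
\[
X=\ker\RR(0),\qquad X'=\coker\RR(0).
\]
By \eqref{eq:braid}, $\RR(\s)$ commutes with $\si(w)$. So $\si_X$ and $\si_{X'}$ are
defined.

For $g\in S_m$, let $\Rc_g(\s)$ be the product of R-matrices which takes the word
$\s$ to $g\s$. It is well defined by \eqref{eq:braid} and \eqref{eq:unit}. The average
$C(\s)=\frac1{m!}\sum_g\Rc_g(\s)$ satisfies
\[
C(0)=1,\qquad C(g\s)\Rc_g(\s)=C(\s).
\]
So a family of maps which commutes with the $\Rc_g$ becomes symmetric in $\s$ after
conjugation by $C(\s)$, acting in the factors which carry the $s_i$. We denote this
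conjugation by a hat. A symmetric series is a series in the power sums
$\ps_1,\dots,\ps_m$ of the $s_i$. For $1\le k\le m$ let
\[
N_k:X\to X'\quad\text{be induced by}\quad
\frac{\partial\hat\RR}{\partial\ps_k}(0).
\]
Differentiate $(1\otimes\hat\RR)\hat\si(w)=\hat\si(w)(\hat\RR\otimes1)$ at $\s=0$.
The terms containing $\RR(0)$ vanish on $X$ or in $X'$. Hence each $N_k$ is an
intertwiner.

We examine these maps in the weight $\mu=(2m-1)\om(1)+\om(2)$. This weight space of
$V^{\otimes2m}$ has the basis $b_1,\dots,b_{2m}$, where $b_j$ has $v_2$ in position $j$
and $v_1$ elsewhere. For $y$ of weight $\mu$ define $\am_a(w)y$ and $\W_y(w)$ by
\begin{align*}
\si(w)(y\otimes v_a)&=v_a\otimes\am_a(w)y+\textstyle\sum_{c\ne a}v_c\otimes(\cdots),\\
\si(w)(y\otimes v_1)&=v_1\otimes\am_1(w)y+\W_y(w)\,v_2\otimes v_1^{\otimes2m}.
\end{align*}
The operator $\am_a(w)$ is semilinear for the shift by $\om(a)$. It is triangular in
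the basis $b_j$: the factor $v_2$ can only move left if $a=1$, only right if $a=2$,
and not at all if $a>2$. Its diagonal entries are products of functions $\al$. So for
generic $w$ it is bijective, and it induces bijections of $X_\mu$ and $X'_\mu$.

\begin{lem}\label{lem:magnon}
The restrictions of $N_1,\dots,N_m$ to $X_\mu$ form a basis of the space of
$K$-linear maps $X_\mu\to X'_\mu$ which commute with $\am_1(w')\am_1(w'')^{-1}$ for
all generic $w',w''$.
\end{lem}
\begin{proof}
The restrictions lie in this space, since the $N_k$ are intertwiners. By
\eqref{eq:braid}, $\W_y$ is unchanged when an R-matrix is applied to $y$ and the word
is permuted accordingly. For a word $\x$, only one term of the product $\si(w)$
contributes to $\W_{b_j}$, and
\begin{equation}\label{eq:W}
\W_{b_j}(w)=f_j(\ze)\,\frac{[\ze_{12}-j+1-w+x_j]}{[w-x_j+1]}
\prod_{i<j}\frac{[w-x_i]}{[w-x_i+1]},
\end{equation}
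with $f_j\in K^\times$ independent of $\x$. Let $\Pi=w^{-m}K[w]/K[w]$, and let
$\mathsf Py\in\Pi$ be the polar part of $\W_y$ at $w=0$.

First put $\s=0$. For the target word, $\W_{b_j}$ has a pole of order $j$ at $w=0$
when $j\le m$. So $\mathsf P$ is surjective. For the source word $\mathsf P=0$, and
$\W_{b_j}$ has a pole of order $j$ at $w=-1$ when $j\le m$. So $\RR(0)$ is injective on
the span of $b_1,\dots,b_m$, and its image lies in $\ker\mathsf P$. Hence $\RR(0)$ has
rank $m$ in weight $\mu$. It follows that $\mathsf P$ identifies $X'_\mu$ with $\Pi$,
and that $y=\sum y_jb_j\mapsto(y_{m+1},\dots,y_{2m})$ identifies $X_\mu$ with $K^m$.

Now let $\s$ vary, and let $y\in X_\mu$. On the source word, $C(\s)$ preserves the
span of $b_1,\dots,b_m$ and fixes the other $b_j$. By \eqref{eq:W},
\[
\mathsf P\,C(\s)^{-1}\hat\RR(\s)y=\text{polar part of }\
\prod_{i=1}^m(w-s_i)\cdot U(w,\s)\sum_{l=1}^my_{m+l}h_l(w).
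\]
Here $U$ is an invertible series, symmetric in $\s$, and $h_l$ is independent of $\s$
and has a pole of order $l$. The map $\mathsf PC(\s)^{-1}$ is symmetric in $\s$, and
$\hat\RR(0)y=0$. The derivative of $\prod(w-s_i)$ with respect to $\ps_k$ at $0$ is
$-w^{m-k}/k$. Therefore
\[
\mathsf PN_ky=\text{polar part of }\ -\frac1k\,w^{m-k}U(w,0)\sum_ly_{m+l}h_l(w).
\]
So $N_m:X_\mu\to\Pi$ is bijective, and $N_k=\frac mk w^{m-k}N_m$. These $m$ maps are
linearly independent.

It remains to bound the dimension. Apply \eqref{eq:braid} to
$y\otimes v_1\otimes v_1\in V_\x\otimes V_{w'}\otimes V_w$, and compare coefficients of
$v_2\otimes v_1\otimes v_1^{\otimes2m}$. This gives
\[
\al(\ze_{21},w-w')\,\W_{\am_1(w')y}(w)\big|_{\ze\mapsto\ze-\om(1)}
+\be(\ze_{12},w-w')\,\W_y(w')=\W_y(w).
\]
The second term is regular at $w=0$. Hence $\varrho=\am_1(w')\am_1(w'')^{-1}$ acts on
$\Pi$ as multiplication by
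\[
\frac{[w-w'+1]\,[w-w'']}{[w-w']\,[w-w''+1]}.
\]
For suitable $w',w''$ this function has nonzero derivative at $w=0$. Then the linear
forms $\mathrm{res}\circ\varrho^i$ span the dual of $\Pi$. A map $X_\mu\to\Pi$
commuting with $\varrho$ is thus determined by its composite with the residue. The
space of such maps has dimension at most $\dim X_\mu=m$.
\end{proof}

Let $M$ be the subcorepresentation generated by $N_1,\dots,N_m$, and let $M_0$ be the
subspace of those $N\in M$ which vanish on $X_\mu$. Taking the $v_a$-component of
\eqref{eq:chi}, we find
\begin{equation}\label{eq:achi}
\am_a(w)\,\chi_a(N)=N\,\am_a(w)\quad\text{on $X_\mu$, for all $N\in M$.}
\end{equation}
For $a=1$ this shows that every $N\in M$ commutes with $\am_1(w')\am_1(w'')^{-1}$. By
Lemma \ref{lem:magnon}, $M=KN_1\oplus\dots\oplus KN_m\oplus M_0$. So we can define
$Z_{kj}\in H$ by writing the coaction as
\begin{equation}\label{eq:Z}
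N_k\mapsto\sum_{j=1}^mZ_{kj}\otimes N_j+(\text{terms in }H\otimes M_0).
\end{equation}

\begin{prop}\label{prop:central}
The elements $Z_{kj}$ are central in $H$.
\end{prop}
\begin{proof}
They have bidegree $(0,0)$, so they commute with $B$. By \eqref{eq:achi}, each
$\chi_a$ preserves $M_0$. Thus the morphism $\tau$ of Proposition \ref{prop:slide}
maps $V_w\otimes M_0$ into $M_0\otimes V_w$, and it sends $v_b\otimes N_j$ to
$N_j\otimes v_b$. Apply the coaction to $\tau(v_a\otimes N_k)=N_k\otimes v_a$ and
compare coefficients of $N_j\otimes v_b$. We get $L_{ab}(w)Z_{kj}=Z_{kj}L_{ab}(w)$ for
every $w\in\C$.
\end{proof}

We define $\Phi_{o,m}=Z_{m1}$.

\subsection{Changing the spectral coordinate}\label{sec:reparam}
Take $\Sigma=\bigcup_o(x_o+\Z)$. For each orbit choose a formal series
\[
\phi_o(s)=s+\sum_{m\ge2}a_{o,m}s^m,\qquad a_{o,m}\in\C.
\]
For a word $\x$ in $\Sigma$ and formal variables $s_1,\dots,s_r$, put $u_i=x_i+s_i$ and
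$u_i'=x_i+\phi_o(s_i)$, where $o$ is the orbit of $x_i$.

\begin{lem}\label{lem:Psi}
There are invertible matrices $\Psi_\x(\s)$ over $B[[s_1,\dots,s_r]]$ such that
\begin{equation}\label{eq:twist}
\Psi_{\x^{(j)}}(\s^{(j)})\,\Rc^\la_j(u_{j+1}-u_j)
=\Rc_j^\rh(u'_{j+1}-u'_j)\,\Psi_\x(\s).
\end{equation}
Their constant terms $\Psi_\x=\Psi_\x(0)$ satisfy \eqref{eq:compat}.
\end{lem}
\begin{proof}
Let $\mathcal O=\prod_\x B[[\s]]$, where $\x$ runs over the orderings of a fixed
multiset, and let $\mathcal Q$ be its total ring of fractions. The group $S_r$ acts on
$\mathcal Q$ by permuting the pairs $(x_i,s_i)$. Write $f\mapsto f^{(j)}$ for the
action of the $j$th simple transposition. Put $u=u_j-u_{j+1}$ and $u'=u'_j-u'_{j+1}$.
By \eqref{eq:braid} and \eqref{eq:unit}, the formulas
\[
g_jy=\Rc_j^\la(u)\,y^{(j)},\qquad g_j'y=\Rc_j^\rh(u')\,y^{(j)}
\]
define two semilinear actions of $S_r$ on the free $\mathcal Q$-module with basis the
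monomials $v_I=v_{i_1}\otimes\dots\otimes v_{i_r}$.

Let $I$ be weakly increasing. In both actions, $v_I$ is fixed by the stabilizer of
$I$. Its translate by a shortest coset representative is an invertible multiple of the
permuted monomial, plus monomials with fewer inversions. So in both actions the
translates of these $v_I$ form a basis. Hence there is a $\mathcal Q$-linear bijection
$\Psi$ with $\Psi g_j=g_j'\Psi$ and $\Psi v_I=v_I$ for all weakly increasing $I$. This
is \eqref{eq:twist}. We must show that $\Psi$ and $\Psi^{-1}$ preserve the
$\mathcal O$-span $\mathcal L$ of the monomials.

The quotients $[u']/[u]$ and $[u'+1]/[u+1]$ are units of $\mathcal O$ with constant
term $1$. This is clear where the denominator is a unit. Otherwise $x_j$ and $x_{j+1}$
lie in the same orbit $o$, and we use that
$(\phi_o(s_j)-\phi_o(s_{j+1}))/(s_j-s_{j+1})$ has constant term $1$. Consider
\[
T_j=\frac{[u+1]}{[u]}(g_j-1),\qquad T_j'=\frac{[u+1]}{[u]}(g'_j-1),
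\]
so that $\Psi T_j=T_j'\Psi$. We have $T_jy=(\Rt_j^\la(u)y^{(j)}-[u+1]y)/[u]$. If
$x_j\ne x_{j+1}$, then $[u]$ is a unit. If $x_j=x_{j+1}$ and $y\in\mathcal L$, the
numerator vanishes at $s_j=s_{j+1}$, because $\Rt(0)=[1]$. So $T_j$ preserves
$\mathcal L$. The same argument with $u'$ in place of $u$ applies to $T'_j$, by the
remark on units.

If $i_j<i_{j+1}$, the formula for $\Rt$ gives $T_jv_I=fv_{I^{(j)}}+hv_I$, where $f$ is
a unit of $B$ and $h\in\mathcal O$. Thus
\[
\Psi v_{I^{(j)}}=f^{-1}(T_j'-h)\Psi v_I.
\]
By induction on the number of inversions, $\Psi\mathcal L\subset\mathcal L$.
Interchanging the two actions gives $\Psi^{-1}\mathcal L\subset\mathcal L$.

Finally, multiply \eqref{eq:twist} by $[u_{j+1}-u_j+1]$ and put $\s=0$. By the remark
on units we obtain \eqref{eq:compat}.
\end{proof}

Let $\psi:A\to B$ be the resulting functional, and let $J$ be the two-sided ideal
$\{a\in A:\psi(AaA)=0\}$.

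\begin{lem}\label{lem:values}
a) $B\cap JH=0$.

b) $\Phi_{o,m}\equiv a_{o,m}$ modulo $JH$, for all $o$ and $m$.
\end{lem}
\begin{proof}
a) If $f\in B\cap JH$, then $f\mathsf D\in J$ for some product $\mathsf D$ of
determinants. The homomorphism of Lemma \ref{lem:sigma} sends $D(x+k\eta)$ to $D(x)$,
so we may assume that their arguments lie in $\Sigma$. Then
$\dd\otimes\dots\otimes\dd$ spans a subcorepresentation of some word $V_\x$, with
matrix element $\mathsf D$. Hence $\Psi_\x$ sends $(\dd\otimes\dots\otimes\dd)^\la$ to
$\psi(\mathsf D)(\dd\otimes\dots\otimes\dd)^\rh$. As $\Psi_\x$ is invertible,
$\psi(\mathsf D)\ne0$. Now $f\psi(\mathsf D)=0$ gives $f=0$.

b) Write $\phi=\phi_o$, and let $\phi_{jk}$ be the coefficient of $s^k$ in
$\phi(s)^j$. Consider the source and target words of Section \ref{sec:derivatives},
each placed between the same two arbitrary words $\mathbf y,\mathbf y'$ in $\Sigma$.
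Let $\Psi(\s)$ and $\Psi'(\s)$ be the corresponding matrices from Lemma \ref{lem:Psi},
with all variables other than our $s_1,\dots,s_m$ set to zero. Put
\[
\hat\Psi=C^\rh(\phi(\s))\,\Psi(\s)\,C^\la(\s)^{-1},
\]
and define $\hat\Psi'$ likewise. By \eqref{eq:twist} both are symmetric in $\s$, and
\[
\hat\Psi'(\s)\,\hat\RR^\la(\s)=\hat\RR^\rh(\phi(\s))\,\hat\Psi(\s).
\]
The linear part of $\ps_j(\phi(\s))$ in $\ps_1,\dots,\ps_m$ is $\sum_k\phi_{jk}\ps_k$.
Differentiating with respect to $\ps_k$ at $0$, we obtain
\[
\Psi'(0)\,(1\otimes N_k\otimes1)^\la
=\sum_j\phi_{jk}\,(1\otimes N_j\otimes1)^\rh\,\Psi(0)
\]
as maps from $(V_{\mathbf y}\otimes X\otimes V_{\mathbf y'})^\la$ to
$(V_{\mathbf y}\otimes X'\otimes V_{\mathbf y'})^\rh$. Let $t,t'$ be the matrices of
$X,X'$. Since $\mathbf y$ and $\mathbf y'$ are arbitrary, this identity says that
\begin{equation}\label{eq:twistedmor}
N_k(\la)\,t'\equiv\sum_j\phi_{jk}\,t\,N_j^+(\rh)\pmod J,
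\end{equation}
in the notation of the proof of Theorem \ref{thm:hopf}. The coaction on
$N_k\in X^\vee\otimes X'$ is
\[
N_k\mapsto\sum_{i,l}\big(t^{-1}N_k(\la)t'\big)_{il}\otimes m^i\otimes m'_l .
\]
By \eqref{eq:twistedmor} this is congruent to $1\otimes\sum_j\phi_{jk}N_j$. Comparing
with \eqref{eq:Z} gives $Z_{kj}\equiv\phi_{jk}$. In particular
$\Phi_{o,m}\equiv\phi_{1m}=a_{o,m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:center}]
The $\Phi_{o,m}$ are central by Proposition \ref{prop:central}. Suppose that
$\sum_\kappa h_\kappa\Phi^\kappa=0$, where the $\Phi^\kappa$ are finitely many distinct
monomials in them and $h_\kappa\in H^0$.

The algebra $H$ is graded by the group ring $\Z[\C^\times]$, with $e_{ij}(z)$ of degree
$z$. The $\Phi_{o,m}$ have degree zero, since the source and target words consist of
the same letters. Distinct Laurent monomials in the $\det(z)$ have distinct degrees,
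because $q^2$ has infinite order. Taking a homogeneous component and dividing by such
a monomial, we may assume that all $h_\kappa$ lie in $B$.

By Lemma \ref{lem:values}, $\sum_\kappa h_\kappa a^\kappa=0$ in $B$ for every choice of
the complex numbers $a_{o,m}$. Hence all $h_\kappa$ are zero.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In \cite[\S8]{H} it is suggested that a quasi-periodicity relation between $e_{ij}(pz)$
and $e_{ij}(z)$ should be added to the algebra. In our normalization it reads
$e_{ij}(pz)=q^{2(\la_i-\rh_j)}e_{ij}(z)$. This does not remove the new central
elements. The relation lies in each of the ideals $J$, so the $\Phi_{o,m}$ stay
algebraically independent over $B$ in the quotient.

In a representation where $L(x)$ is holomorphic near $x_o$ and $x_o+1$, the RLL
relations can be differentiated. This gives \eqref{eq:twistedmor} with $\phi(s)=s$, so
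that $\Phi_{o,m}$ acts as zero. Thus the new elements are not seen in such
representations.

Theorem \ref{thm:center} is a lower bound for the center. Our construction suggests
that the $\Phi_{o,m}$, for fixed $o$, generate the coordinate ring of the group of
series $s+a_2s^2+\cdots$ as a Hopf subalgebra. We have not proved this, and we have not
described the whole center. For torsion $q$, Step 3 in the proof of Proposition
\ref{prop:slide} is not available, and the center remains to be studied. When
$q^4\in p^\Z$ and $n\ge3$, we do not know whether inverting both the left and the right
determinants produces an $\hf$-Hopf algebroid.

\end{document}
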